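\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\dz}{\partial_z}
\newcommand{\db}{\partial_{\bar z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\title[A short proof of a Payne-Weinberger inequality]{A short proof of the Payne-Weinberger inequality\\for quantum dot Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duran, Mas, and Sanz-Perela proved that the first positive eigenvalue of a quantum dot Dirac operator on a simply connected planar domain of given area exceeds that of the disk by at most a constant times the isoperimetric deficit. We give a short proof of this theorem, which also removes the assumption of simple connectivity. The test function is an eigenfunction of the disk, with no transplantation. Its energy is a boundary integral, which we bound using Taylor's formula and Wirtinger's inequality.
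\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain with $C^2$ boundary, let $\disk$ be the unit disk, and let
\[
\delta_\Omega:=\frac{|\partial\Omega|}{\sqrt{4\pi|\Omega|}}-1\geq0
\]
be the isoperimetric deficit of $\Omega$. A classical theorem of Payne and Weinberger \cite{PW} bounds the first Dirichlet eigenvalue $\Lambda_\Omega$ of a simply connected domain by
\[
|\Omega|\Lambda_\Omega-\pi\Lambda_\disk\leq C_{\mathrm{PW}}\,\delta_\Omega(\delta_\Omega+2),
\]
where $C_{\mathrm{PW}}$ is a universal constant. Duran, Mas, and Sanz-Perela \cite{DMS} recently found an estimate of the same kind (a PW-type inequality) for the Dirac operators that describe graphene quantum dots. The purpose of this note is to give an elementary proof of their result.

\subsection{The setting and main result}

We identify $\R^2$ with $\C$, write $\nu=\nu_1+i\nu_2$ for the outward unit normal to $\partial\Omega$, and set $\dz:=\frac12(\partial_1-i\partial_2)$ and $\db:=\frac12(\partial_1+i\partial_2)$. For $m\geq0$ and $\theta\in(-\frac\pi2,\frac\pi2)$, put $\vartheta:=(1-\sin\theta)/\cos\theta>0$. The \emph{quantum dot Dirac operator} is
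\begin{align*}
\Dom(\D_{\theta,m})&:=\{(u,v)\in H^1(\Omega;\C^2):\ v=i\vartheta\nu u\text{ on }\partial\Omega\},\\
\D_{\theta,m}(u,v)&:=(mu-2i\dz v,\ -2i\db u-mv).
\end{align*}
It is self-adjoint in $L^2(\Omega;\C^2)$, and its spectrum is discrete and unbounded above and below; see \cite{BFSV,DMSconn}. These facts, which are needed to define
\[
\lambda_\Omega(\theta,m):=\min\big(\sigma(\D_{\theta,m})\cap[0,+\infty)\big),
\]
are the only ones about $\D_{\theta,m}$ that we use without proof.

\begin{theorem}\label{Thm:main}
Let $m\geq0$ and $\theta\in(-\frac\pi2,\frac\pi2)$. There is a constant $C>0$, which depends only on $m$ and $\theta$, such that every bounded domain $\Omega\subset\R^2$ with $C^2$ boundary satisfies
\begin{equation}\label{Eq:main}
\sqrt{|\Omega|}\,\lambda_\Omega\bigg(\theta,\frac{m}{\sqrt{|\Omega|}}\bigg)-\sqrt\pi\,\lambda_\disk\bigg(\theta,\frac m{\sqrt\pi}\bigg)
\leq C\bigg(\frac{|\partial\Omega|}{\sqrt{4\pi|\Omega|}}-1\bigg).
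\end{equation}
\end{theorem}

For simply connected domains this is \cite[Theorem~1.1]{DMS}. The extension to domains with holes appears to be new. For $\theta=m=0$ and smooth simply connected domains, an earlier bound of Antunes, Benguria, Lotoreichik, and Ourmi\`eres-Bonafos \cite[Theorem~3]{ABLO} leads to a right-hand side of order $\sqrt{\delta_\Omega}$ for small deficits; see \cite[Section~1.2]{DMS}. In the opposite direction, a preprint of Ammari and Qiu \cite{AQ} shows that the left-hand side of \eqref{Eq:main} is nonnegative for such domains when $\theta=0$.

\begin{remark}
An admissible constant is given in \eqref{Eq:constant}. With any larger one, equality in \eqref{Eq:main} holds exactly for disks, since $\delta_\Omega>0$ for all other domains. We have not optimized the constant, and we do not claim to recover the value in \cite[Remark~1.2]{DMS}. That value stays bounded as $\theta\downarrow-\frac\pi2$, which is impossible once holes are allowed. Indeed, in this limit $\lambda_\Omega(\theta,m)\to\sqrt{\Lambda_\Omega+m^2}$ by \cite[Proposition~3.8]{DMSconn}, and the annulus $\{\varepsilon<|z|<1\}$ has deficit of order $\varepsilon$, while $\Lambda_\Omega-\Lambda_\disk$ is of order $1/|\log\varepsilon|$.
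\end{remark}

\subsection{The approach and earlier work}

The proof in \cite{DMS} begins with a PW-type inequality for the Robin Laplacian, obtained from the method of interior parallels, Sz.-Nagy's bound for their length, and several Bessel integrals. The inequality is passed to the $\overline\partial$-Robin Laplacian, and then to $\D_{\theta,m}$ by the spectral correspondence of \cite{Duran,DMSconn}. The last step needs the concavity and the derivative of the first eigenvalue of the disk as a function of the boundary parameter.

None of these tools is used here. The first component of an eigenfunction of the disk extends to a solution $U$ of the Helmholtz equation in the whole plane, and we take $U$ itself as a test function in $\Omega$. By Green's formula and rotational symmetry, its energy is $\int_{\partial\Omega}H(\bar\nu z)$ for a fixed smooth function $H$ with $H(1)=0$. We expand $H$ at $1$. When $|\Omega|=\pi$, the linear term integrates to an exact multiple of $\delta_\Omega$, and Wirtinger's inequality bounds the integral of the remainder by another multiple of $\delta_\Omega$.

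Several of the ideas are borrowed. Testing with an extended eigenfunction of the disk, centered at a suitable point, goes back to Weinberger's work on the Neumann problem \cite{Weinberger}. Our bound for the remainder is a variant of Chakerian's sharpening \cite{Chakerian} of Hurwitz's proof \cite{Hurwitz} of the isoperimetric inequality; see \cite{KL} for an account. The variational bound that allows us to use test functions is also known. It follows from \cite[Theorem~2.2]{Duran} and originates, for $\theta=m=0$, in \cite[Theorem~4]{ABLO}; eliminating the second component is a standard device for Dirac operators \cite{DES}. We prove that bound directly from self-adjointness. The main new step is the reduction of \eqref{Eq:main} to the first two moments of $\bar\nu z-1$ on $\partial\Omega$.

Section~\ref{Sec:geometry} contains the geometric estimate and Section~\ref{Sec:variational} the variational bound. They are combined in Section~\ref{Sec:proof}. Throughout, $\langle f,g\rangle:=\int_\Omega f\bar g$ and $\|f\|^2:=\langle f,f\rangle$, boundary integrals are taken with respect to arc length, and the divergence theorem is used in the form
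\begin{equation}\label{Eq:Green}
2\langle\dz g,w\rangle+2\langle g,\db w\rangle=\int_{\partial\Omega}\bar\nu g\bar w
\qquad\text{for }g,w\in H^1(\Omega;\C).
\end{equation}

\section{A PW-type inequality for boundary integrals}\label{Sec:geometry}

On the unit circle, $\bar\nu z=1$. The next result expresses that $\bar\nu z$ stays close to $1$ on average when the deficit is small. Set $B:=\{z\in\C:|z|\leq2\pi\}$.

\begin{proposition}\label{Prop:geometry}
Assume that $|\Omega|=\pi$ and $\delta_\Omega\leq1$. After a translation of $\Omega$, we have $\overline\Omega\subset B$ and, for every $H\in C^2(\R^2;\R)$ with $H(1)=0$,
\[
\int_{\partial\Omega}H(\bar\nu z)\leq K_H\,\delta_\Omega,
\qquad\text{where }K_H:=2\pi|\nabla H(1)|+150\max_B\|D^2H\|_{\mathrm{op}}.
\]
\end{proposition}

\begin{proof}
Write $\delta:=\delta_\Omega$, so that $|\partial\Omega|=2\pi(1+\delta)$. Let $\Gamma$ be the outer component of $\partial\Omega$, and let $2\pi\ell$ be its length. Since $\Gamma$ encloses $\Omega$, the isoperimetric inequality gives $1\leq\ell\leq1+\delta$. Translate $\Omega$ so that $\int_\Gamma z=0$. The convex hull of $\Gamma$ contains $0$ and $\overline\Omega$, and its diameter is at most $\pi\ell\leq2\pi$. Hence $\overline\Omega\subset B$.

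Wirtinger's inequality states that $\int_0^{2\pi\ell}|g|^2\leq\ell^2\int_0^{2\pi\ell}|g'|^2$ for every $2\pi\ell$-periodic $C^1$ function $g$ of mean zero. Applied to the arc length parametrization of $\Gamma$, it gives
\[
\int_\Gamma|z|^2\leq2\pi\ell^3\leq2\pi(1+7\delta).
\]
The rest of $\partial\Omega$, if any, has length at most $2\pi\delta$ and lies in $B$, so it contributes at most $8\pi^3\delta$ to $\int_{\partial\Omega}|z|^2$.

Let $\zeta:=\bar\nu z$. Taking $g=z$ and $w=1$ in \eqref{Eq:Green}, we get $\int_{\partial\Omega}\zeta=2\pi$. Therefore
\begin{equation}\label{Eq:moments}
\begin{split}
\int_{\partial\Omega}(\zeta-1)&=-2\pi\delta,\\
\int_{\partial\Omega}|\zeta-1|^2&=\int_{\partial\Omega}|z|^2-4\pi+2\pi(1+\delta)\leq(16\pi+8\pi^3)\delta\leq300\,\delta.
\end{split}
\end{equation}
Since $1$ and $\zeta$ lie in $B$, Taylor's formula gives
\[
H(\zeta)\leq\nabla H(1)\cdot(\zeta-1)+\tfrac12|\zeta-1|^2\max_B\|D^2H\|_{\mathrm{op}},
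\]
where the dot is the scalar product of $\R^2$. We integrate over $\partial\Omega$ and conclude by \eqref{Eq:moments}.
\end{proof}

\section{A variational inequality for the Dirac operator}\label{Sec:variational}

From now on we abbreviate $\lambda_\Omega:=\lambda_\Omega(\theta,m)$. For $t>0$, consider the Hermitian form
\[
q_t(u,w):=\frac4{t+m}\langle\db u,\db w\rangle+\vartheta\int_{\partial\Omega}u\bar w-(t-m)\langle u,w\rangle
\]
on $H^1(\Omega;\C)$, and write $q_t(w):=q_t(w,w)$. It arises as follows. Let $s\geq0$, and let $(u,v)\in\Dom(\D_{\theta,m})$ solve $(\D_{\theta,m}-s)(u,v)=(f,0)$, that is,
\begin{equation}\label{Eq:system}
-2i\dz v=(s-m)u+f,\qquad-2i\db u=(s+m)v.
\end{equation}
By the first equation, \eqref{Eq:Green}, and the boundary condition,
\[
\langle f,w\rangle=\langle v,-2i\db w\rangle+\vartheta\int_{\partial\Omega}u\bar w-(s-m)\langle u,w\rangle
\qquad\text{for all }w\in H^1(\Omega;\C).
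\]
Inserting the second equation, we obtain
\begin{align}
\langle f,w\rangle&=q_s(u,w)\qquad\text{if }s>0,\label{Eq:weak}\\
\langle f,u\rangle&=(m+s)\|v\|^2+(m-s)\|u\|^2+\vartheta\int_{\partial\Omega}|u|^2.\label{Eq:energy}
\end{align}
In particular, we recover the known fact \cite[Lemma~3.1]{DMSconn} that $\lambda_\Omega>m$. Indeed, if $f=0$ and $0\leq s\leq m$, all three terms in \eqref{Eq:energy} vanish. Then $u$ and $v$ have zero trace and $\db u=\dz v=0$, so $u=v=0$.

\begin{proposition}\label{Prop:variational}
If $0<t<\lambda_\Omega$, then
\[
(\lambda_\Omega-t)\|w\|^2\leq q_t(w)\qquad\text{for all }w\in H^1(\Omega;\C).
\]
\end{proposition}

\begin{proof}
For $t<s<\lambda_\Omega$ we have $q_s(w)\leq q_t(w)-(s-t)\|w\|^2$. It thus suffices to show that $q_s\geq0$ for every such $s$, and then to let $s\uparrow\lambda_\Omega$.

For $0\leq s<\lambda_\Omega$ and $f\in L^2(\Omega;\C)$, let $G_sf$ be the first component of $(\D_{\theta,m}-s)^{-1}(f,0)$. The operator $G_s$ is bounded in $L^2$ and takes values in $H^1$. Since $[0,s]$ does not meet the spectrum, $(x-s)^{-1}\geq x^{-1}$ for all $x\in\sigma(\D_{\theta,m})$. The spectral theorem and \eqref{Eq:energy} with $s=0$ then give
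\begin{equation}\label{Eq:positive}
\langle G_sf,f\rangle\geq\langle G_0f,f\rangle\geq0.
\end{equation}

Now fix $s\in(t,\lambda_\Omega)$ and let $\mu:=\inf_{\|w\|=1}q_s(w)\geq m-s$. The form $p:=q_s-\mu\langle\cdot,\cdot\rangle$ is nonnegative, and $\inf_{\|w\|=1}p(w,w)=0$. Suppose that $\mu<0$. If $w\in H^1(\Omega;\C)$, $\|w\|=1$, and $u:=G_sw$, then \eqref{Eq:weak} and \eqref{Eq:positive} yield
\begin{align*}
p(u,w)&=1+|\mu|\langle G_sw,w\rangle\geq1,\\
p(u,u)&=\langle w,u\rangle+|\mu|\|u\|^2\leq\|G_s\|+|\mu|\|G_s\|^2=:c.
\end{align*}
By the Cauchy-Schwarz inequality for $p$, we get $1\leq c\,p(w,w)$ for all such $w$, a contradiction. Hence $\mu\geq0$.
\end{proof}

\section{Proof of Theorem \ref{Thm:main}}\label{Sec:proof}

The test function is supplied by the following lemma, which we prove after the theorem.

\begin{lemma}\label{Lemma:disk}
There are smooth functions $U:\C\to\C$ and $H:\C\to\R$, depending only on $\theta$ and $m$, such that $U\neq0$ almost everywhere, $H(1)=0$, and, for every bounded domain $\Omega$ with $C^2$ boundary,
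\[
q_{\lambda_\disk}(U|_\Omega)=\int_{\partial\Omega}H(\bar\nu z).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Since $U\neq0$ almost everywhere, we can fix $\eta=\eta(\theta,m)>0$ such that the set $\{z\in B:|U(z)|^2<\eta\}$ has area at most $\pi-1$. We claim that
\begin{equation}\label{Eq:normalized}
\lambda_\Omega-\lambda_\disk\leq c(\theta,m)\,\delta_\Omega\quad\text{if }|\Omega|=\pi,
\qquad\text{where }c(\theta,m):=\max\{4\vartheta,\,K_H/\eta\}.
\end{equation}
We may assume that $\lambda_\Omega>\lambda_\disk$, so that Proposition~\ref{Prop:variational} applies with $t=\lambda_\disk>m$.

If $\delta_\Omega>1$, the test function $w=1$ gives
\[
\lambda_\Omega-\lambda_\disk\leq\frac{\vartheta|\partial\Omega|}{\pi}=2\vartheta(1+\delta_\Omega)\leq4\vartheta\,\delta_\Omega.
\]
If $\delta_\Omega\leq1$, we translate $\Omega$ as in Proposition~\ref{Prop:geometry}, which does not change $\lambda_\Omega$. Then $\Omega\subset B$, so $|U|^2\geq\eta$ on a subset of $\Omega$ of area at least $1$. The test function $w=U|_\Omega$ gives
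\[
(\lambda_\Omega-\lambda_\disk)\,\eta\leq(\lambda_\Omega-\lambda_\disk)\int_\Omega|U|^2\leq q_{\lambda_\disk}(U|_\Omega)=\int_{\partial\Omega}H(\bar\nu z)\leq K_H\,\delta_\Omega.
\]
This proves \eqref{Eq:normalized}.

Finally, a change of variables shows that $\lambda_{\rho\Omega}(\theta,m)=\rho^{-1}\lambda_\Omega(\theta,\rho m)$ and $\delta_{\rho\Omega}=\delta_\Omega$ for $\rho>0$. Applying \eqref{Eq:normalized} to the domain $\sqrt{\pi/|\Omega|}\,\Omega$ and the mass $m/\sqrt\pi$, we obtain \eqref{Eq:main} with
\begin{equation}\label{Eq:constant}
C=\sqrt\pi\,c\big(\theta,m/\sqrt\pi\big).\qedhere
\end{equation}
\end{proof}

We end with the lemma. It does not require knowing which angular mode gives the first eigenvalue of the disk.

\begin{proof}[Proof of Lemma \ref{Lemma:disk}]
Write $\lambda:=\lambda_\disk$ and $k:=\sqrt{\lambda^2-m^2}>0$. In the disk, the rotations
\[
(u,v)\mapsto\big(u(\omega\,\cdot),\bar\omega\,v(\omega\,\cdot)\big),\qquad|\omega|=1,
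\]
form a unitary representation of the circle that commutes with $\D_{\theta,m}$. Hence the eigenspace of $\lambda$, which is finite-dimensional, contains some $(u,v)\neq0$ with $u(\omega z)=\omega^nu(z)$ for all $|\omega|=1$ and some $n\in\mathbb Z$. By \eqref{Eq:system} with $s=\lambda$ and $f=0$, we have $v=-2i\db u/(\lambda+m)$, so $u\not\equiv0$, and $-\Delta u=k^2u$. Thus $u$ is a nonzero multiple of
\[
U(re^{i\varphi}):=J_n(kr)e^{in\varphi},
\]
where $J_n$ is the Bessel function of the first kind. This formula defines a real analytic solution of $-\Delta U=k^2U$ in all of $\C$, and its zero set has measure zero. Define
\[
H:=\vartheta|U|^2+\frac2{\lambda+m}\operatorname{Re}\big(\overline U\,\db U\big).
\]
At the point $1\in\partial\disk$, the boundary condition reads $2\db U(1)=-\vartheta(\lambda+m)U(1)$. Hence $H(1)=0$.

For an arbitrary $\Omega$, formula \eqref{Eq:Green} with $g=2\db U$ and $w=U$ gives
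\[
4\|\db U\|^2-k^2\|U\|^2=2\int_{\partial\Omega}\bar\nu\,\overline U\,\db U.
\]
Taking real parts and dividing by $\lambda+m$, we find
\[
q_\lambda(U|_\Omega)=\int_{\partial\Omega}\Big(\vartheta|U|^2+\frac2{\lambda+m}\operatorname{Re}\big(\bar\nu\,\overline U\,\db U\big)\Big).
\]
For $|\omega|=1$, the identity $U(\omega z)=\omega^nU(z)$ implies that $|U(\omega z)|=|U(z)|$ and $(\overline U\,\db U)(\omega z)=\omega\,(\overline U\,\db U)(z)$. Choosing $\omega=\bar\nu$ at each point of $\partial\Omega$, we see that the integrand equals $H(\bar\nu z)$.
\end{proof}

\end{document}
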